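\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dyadic}{2^{\mathbb{N}_0}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Law}{Law}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

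\title[A short proof of Gibbs invariance for the quintic NLS on the line]{A short proof of the invariance of the Gibbs measure for the quintic nonlinear Schr\"odinger equation on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann and Staffilani showed that periodic solutions of the one-dimensional defocusing nonlinear Schr\"odinger equation with power $3\leq p\leq 5$ and suitably coupled Gibbs data converge, almost surely and at a polynomial rate, to a solution on the line that preserves the Gibbs measure. We give a short proof of their theorem. Differences of solutions are estimated in mean square, so that only one-point and two-point bounds for the measures are needed. Both follow from a single application of the Pr\'ekopa--Leindler inequality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent
The statistical mechanics of nonlinear Schr\"odinger equations goes back to Lebowitz, Rose, and Speer \cite{LRS88}. This article concerns the defocusing equation in one dimension,
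\begin{equation}\label{eq:NLS}
i\partial_t u+\Delta u=|u|^{p-1}u, \qquad (t,x)\in\R\times\R .
\end{equation}
On a circle, the invariance of its Gibbs measure is a theorem of Bourgain \cite{B94}. On the line, typical samples of the Gibbs measure are unbounded, and high frequencies carry information to the origin from arbitrarily far away. It is therefore not clear that the periodic solutions converge when the period tends to infinity. Bourgain \cite{B00} proved that they do for the cubic equation, and Bringmann and Staffilani \cite{BS25} reached the quintic equation, with a rate of convergence. Our purpose is to give a short proof of the theorem in \cite{BS25}.

\subsection{Main results}

For $L\geq1$, functions on $\T_L:=\R/(2\pi L\Z)$ are viewed as periodic functions on $\R$. The Gibbs measure $\mu_L$ is formally proportional to $e^{-H_L(\phi)}\dd\phi$, where
\begin{equation*}
H_L(\phi):=\frac12\int_{\T_L}\big(|\phi|^2+|\partial_x\phi|^2\big)\dd x+V_L(\phi), \qquad V_L(\phi):=\frac1{p+1}\int_{\T_L}|\phi|^{p+1}\dd x .
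\end{equation*}
Rigorously, it is the probability measure given by
\begin{equation*}
\mathrm{d}\mu_L=\mathcal{Z}_L^{-1}e^{-V_L}\dd\cg_L, \qquad
\cg_L:=\Law\Big(\frac1{\sqrt{2\pi L}}\sum_{n\in L^{-1}\Z}\frac{g_n}{\langle n\rangle}e^{inx}\Big),
\end{equation*}
where $\langle n\rangle=(1+n^2)^{1/2}$ and all $\Re g_n$ and $\Im g_n$ are independent standard Gaussians. The infinite-volume Gibbs measure $\mu$ is the weak limit of $\mu_L$ as $L\to\infty$ along $\dyadic=\{1,2,4,\dots\}$.

\begin{theorem}[Dynamics, {\cite[Theorem 1.1]{BS25}}]\label{thm:dynamics}
Fix $3\leq p\leq5$. Suppose that $\phi$ and $(\phi_L)_{L\in\dyadic}$ are random continuous functions on $\R$, defined on one probability space $(\Omega,\mathcal{F},\bP)$, with laws $\mu$ and $\mu_L$. Suppose also that, for some $C\geq1$ and $\eta>0$,
\begin{equation}\label{eq:coupling}
\bP\Big(\|\phi-\phi_L\|_{C^0_x([-L^\eta,L^\eta])}>L^{-\eta}\Big)\leq CL^{-\eta}\qquad\text{for all } L\in\dyadic .
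\end{equation}
Denote by $u_L$ the global periodic solution of \eqref{eq:NLS} with $u_L(0)=\phi_L$. Then there is a random continuous function $u\colon\R\times\R\to\C$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{item:convergence} (Convergence) Almost surely, $u_L\to u$ in $C^0_tC^\alpha_x([-T,T]\times I)$ for every $0\leq\alpha<\frac12$, every $T\geq1$, and every compact interval $I$.
\item\label{item:rate} (Rate) For such $\alpha$ and $T$, there are $C'\geq1$ and $\eta'>0$, which depend only on $\alpha,C,\eta$, and $T$, such that for all $L\in\dyadic$,
\begin{equation}\label{eq:rate}
\bP\Big(\|u-u_L\|_{C^0_tC^\alpha_x([-T,T]\times[-L^{\eta'},L^{\eta'}])}>L^{-\eta'}\Big)\leq C'L^{-\eta'} .
\end{equation}
\item\label{item:invariance} (Invariance) Almost surely, $u$ is a distributional solution of \eqref{eq:NLS} with $u(0)=\phi$. For every $t\in\R$, the law of $u(t)$ is $\mu$.
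\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{BS25}, the constant $C'$ is introduced but the prefactor in \eqref{eq:rate} is printed as $C$; we read it as $C'$. Any prefactor larger than $1$ can in fact be achieved. Indeed, replacing $\eta'$ by $\vartheta\eta'$ with $0<\vartheta<1$ shrinks the event, and $\min(1,C'L^{-\eta'})\leq(C')^\vartheta L^{-\vartheta\eta'}$.

The existence of data satisfying \eqref{eq:coupling} is a separate result \cite[Subsection 3.4]{BS25}, which we neither use nor reprove. The measure $\mu$ enters our argument only as the law of $\phi$.
\end{remark}

Let us explain the proof. For a random function $f$ on $\R$, we set
\begin{equation}\label{eq:X}
\|f\|_\X:=\sup_{x\in\R}\,\langle x\rangle^{-1}\big(\E|f(x)|^2\big)^{\frac12}.
\end{equation}
The supremum is outside the expectation, so this norm does not see the growth of individual samples. We show that there is an absolute constant $\tau>0$ such that, for any two periods and any coupling of the data,
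\begin{equation}\label{eq:intro-stability}
\|u_L(t)-u_{L'}(t)\|_\X\lesssim\|u_L(t_0)-u_{L'}(t_0)\|_\X^{1/40}\qquad\text{whenever } |t-t_0|\leq\tau .
\end{equation}
Theorem \ref{thm:dynamics} follows by iterating \eqref{eq:intro-stability} and applying Kolmogorov's criterion.

To prove \eqref{eq:intro-stability}, we mollify both solutions at scale $\eps$. This changes each of them by $O(\eps^{1/2})$. The linear term in a Taylor expansion cancels, however, and the mollified functions solve \eqref{eq:NLS} up to an error of size only $O(\eps)$. We then cut off their difference to $|x|\lesssim R$ and estimate it in $L^2(\Omega\times\R)$. The mollification and the cut-off together cost $R^{1/2}(\eps+R^{-1}\eps^{-1/2})$, which is small when $\eps^{-1}\ll R\ll\eps^{-2}$. Finally, if $|u_L(t,x)|^{p-1}$ has an exponential moment at each fixed point, we may treat the nonlinearity as Lipschitz with constant $O(\log(1/\eps))$. Over a short time, Gronwall's inequality then loses only a small power of $\eps$.

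All that this argument requires of the measures is contained in the next theorem. The exponential moment is available when $p-1\leq\frac{p+3}2$, that is, when $p\leq5$.

\begin{theorem}[Measures]\label{thm:measures}
Let $p>1$, $\sigma:=\frac{p+3}2$, and $c_p:=2^{-\sigma/2}(p+1)^{-2}$. For all $L\geq1$, $\lambda>0$, and $x\neq y$,
\begin{align}
\mu_L\big(|\phi(x)|>\lambda\big)&\leq4\exp(-c_p\lambda^\sigma),\label{eq:one-point}\\
\mu_L\big(|\phi(x)-\phi(y)|>\lambda\big)&\leq4\exp\Big(-\frac{\lambda^2}{4|x-y|}\Big).\label{eq:two-point}
\end{align}
\end{theorem}

Up to the values of the constants, both bounds are known. The first follows from \cite[Theorem 1.3]{BS25} and is also accessible by Feynman--Kac methods; see \cite{FKV24} for $p=3$. The second follows from the Brascamp--Lieb inequality \cite{BL76}. We derive them together from the convexity of $H_L$.

\subsection{Further comments}

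We first compare our argument with that of \cite{BS25}, which is the only earlier proof of Theorem \ref{thm:dynamics} known to us. From \cite{B00,BS25} we keep the overall plan: use invariance to propagate bounds, apply Gronwall's inequality to a localized mass of a regularized difference, and iterate over short time intervals. The observation that the tail exponent $\frac{p+3}2$ leads to $p\leq5$ is due to \cite{BS25}, and our treatment of time regularity is adapted from \cite[Section 4]{BS25}.

In \cite{BS25}, the Gronwall argument is run sample by sample. It therefore needs a sharp bound on space-time suprema, which is obtained from stochastic quantization, a parabolic maximum principle, the Hairer--Steele method \cite{HS22}, the Brascamp--Lieb inequality, and a frequency decomposition. It also needs a good event that controls the solutions on the whole line and at all frequencies, together with localized and weighted Littlewood--Paley estimates. None of these is used here. Apart from standard analysis and probability, we quote only the Pr\'ekopa--Leindler inequality and the periodic theory that the statement of Theorem \ref{thm:dynamics} presupposes.

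Second, the devices that take their place are borrowed from other fields. Deducing concentration from the Pr\'ekopa--Leindler or Brunn--Minkowski inequality and uniform convexity is a method of Maurey \cite{M91} and of Arias-de-Reyna, Ball, and Villa \cite{ABV98}, developed further in \cite{BL00,MS08}. Proposition~\ref{prop:half-space} is an instance of it. Magazinov and Peled \cite{MP22} use related ideas to obtain tail bounds for random surfaces. The cancellation in Lemma \ref{lem:approximate} is the commutator estimate of Constantin, E, and Titi \cite{CET94}, in the form for general nonlinearities found, for example, in \cite{GMS18}. Accepting a logarithmic loss in an $L^2$-estimate with an exponentially integrable coefficient goes back to Yudovich \cite{Y63}.

Third, there are other approaches to \eqref{eq:NLS} without decay. Compactness methods produce weak Gibbs flows on the line \cite{CdS15}, but they do not give almost sure convergence for a prescribed coupling. For $p=3$, complete integrability has recently led to deterministic global well-posedness in spaces of bounded, non-decaying functions \cite{K26,KWXZ26}. Samples of $\mu$ do not belong to these spaces.

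\section{Preliminaries}

This section fixes notation and records three classical facts. We abbreviate $\|\cdot\|_q:=\|\cdot\|_{L^q(\Omega)}$, where always $1\leq q<\infty$, and we write $F(z):=|z|^{p-1}z$. As in \cite{BS25}, the norm of $C^0(I)$ is the supremum norm, and for $\alpha>0$,
\begin{equation*}
\|f\|_{C^\alpha(I)}:=\|f\|_{C^0(I)}+\sup_{x,y\in I,\ 0<|x-y|\leq1}\frac{|f(x)-f(y)|}{|x-y|^\alpha}.
\end{equation*}
The parabolic distance between $\zeta=(t,x)$ and $\zeta'=(s,y)$ is $d(\zeta,\zeta'):=|t-s|^{1/2}+|x-y|$. Implicit constants never depend on the periods or on the coupling, except through $C$ and $\eta$ in Section \ref{section:proof}.

The first fact is the periodic theory, which is used in the same way in \cite{BS25}. It concerns one torus at a time and asserts no uniformity in $L$.

\begin{lemma}[Periodic dynamics, \cite{B94}]\label{lem:periodic}
Let $3\leq p\leq5$, let $L\in\dyadic$, and let $\phi_L$ have law $\mu_L$. The global solution $u_L$ with data $\phi_L$ is a random element of $C(\R;L^2(\T_L))$. Almost surely, it belongs to $L^p_{\mathrm{loc}}(\R^2)$ and satisfies \eqref{eq:NLS} in the sense of distributions. For every $t\in\R$, the law of $u_L(t)$ is $\mu_L$.
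\end{lemma}

\begin{lemma}[Pr\'ekopa--Leindler inequality, see {\cite[(1.1)]{BL00}}]\label{lem:PL}
Let $f,g,k\colon\R^n\to[0,\infty)$ be integrable. If $\sqrt{f(a)g(b)}\leq k(\frac{a+b}2)$ for all $a,b\in\R^n$, then $(\int f)^{1/2}(\int g)^{1/2}\leq\int k$.
\end{lemma}

The third fact is Kolmogorov's criterion for the distance $d$. We include the usual chaining proof, since the linear dependence on $B$ matters below.

\begin{lemma}[Kolmogorov's criterion]\label{lem:kolmogorov}
Let $S$ be a translate of $[0,1]^2$, and let $0\leq\alpha<\beta-\frac3q$ with $\beta\leq1$. Suppose that a random field $Y$ satisfies
\begin{equation*}
\|Y(\zeta)\|_q\leq B\qquad\text{and}\qquad\|Y(\zeta)-Y(\zeta')\|_q\leq B\,d(\zeta,\zeta')^\beta\qquad\text{for all }\zeta,\zeta'\in S.
\end{equation*}
Then $Y$ has a modification in $C^0_tC^\alpha_x(S)$, and this modification obeys $\E\|Y\|_{C^0_tC^\alpha_x(S)}\lesssim_{\alpha,\beta,q}B$.
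\end{lemma}

\begin{proof}
We may take $S=[0,1]^2$. For $n\geq0$, let $\Lambda_n:=S\cap(4^{-n}\Z\times2^{-n}\Z)$. Let $Z_n$ be the maximum of $|Y(\zeta)-Y(\zeta')|$ over the $O(8^n)$ pairs in $\Lambda_n$ with $d(\zeta,\zeta')\leq6\cdot2^{-n}$, so that $\|Z_n\|_q\lesssim B2^{-n(\beta-3/q)}$. Fix $\alpha<\gamma<\beta-\frac3q$. Then $Z:=\sum_n2^{\gamma n}Z_n$ satisfies $\|Z\|_q\lesssim B$.

Given distinct $\zeta,\zeta'\in\bigcup_n\Lambda_n$, choose $m\geq0$ with $2^{-m}<d(\zeta,\zeta')\leq2^{1-m}$. Rounding both points down to $\Lambda_n$ for each $n\geq m$ and telescoping, we find
\begin{equation*}
|Y(\zeta)-Y(\zeta')|\leq2\sum_{n\geq m}Z_n\leq2Z\,d(\zeta,\zeta')^\gamma .
\end{equation*}
Thus $Y$ extends continuously from $\bigcup_n\Lambda_n$ to $S$. The extension is a modification, because $Y$ is continuous in probability. As $\gamma>\alpha$, it lies in $C^0_tC^\alpha_x(S)$, with norm $\lesssim|Y(0,0)|+Z$.
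\end{proof}

\section{The Gibbs measures}

Here we prove Theorem \ref{thm:measures}. The next proposition bounds the probability of a half-space in terms of the least energy needed to reach it. This reduces the theorem to two calculus inequalities.

\begin{proposition}[Half-space estimate]\label{prop:half-space}
Let $p>1$, $L\geq1$, and $\lambda>0$. Let $\ell(\phi)=\Re\sum_{j=1}^Ja_j\phi(x_j)$ with $a_j\in\C$ and $x_j\in\R$. Then
\begin{equation*}
\mu_L\big(\ell(\phi)>\lambda\big)\leq e^{-\mathcal{I}},\qquad\text{where}\quad\mathcal{I}:=\inf\big\{H_L(h)\colon h\in C^\infty(\T_L),\ \ell(h)>\lambda\big\}.
\end{equation*}
\end{proposition}

\begin{proof}
For $a,b\in\C$ and $r\geq2$, the convexity of $t\mapsto t^{r/2}$ and the parallelogram law give Clarkson's inequality
\begin{equation*}
\tfrac12|a+b|^r+\tfrac12|a-b|^r\geq\big(|a|^2+|b|^2\big)^{r/2}\geq|a|^r+|b|^r .
\end{equation*}
Applying it to each of the three terms in $H_L$, we get
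\begin{equation}\label{eq:convexity}
\tfrac12H_L(\phi)+\tfrac12H_L(\psi)\geq H_L\big(\tfrac{\phi+\psi}2\big)+H_L\big(\tfrac{\phi-\psi}2\big).
\end{equation}
Let $\Pi_N$ be the projection onto the frequencies $|n|\leq N$. On its range, which is a finite-dimensional real vector space, define $f:=\ind_{\{\ell>\lambda\}}e^{-H_L}$ and $g:=\ind_{\{\ell<-\lambda\}}e^{-H_L}$. If $f(\phi)g(\psi)\neq0$, then $\ell(\frac{\phi-\psi}2)>\lambda$. Hence \eqref{eq:convexity} implies
\begin{equation*}
\sqrt{f(\phi)g(\psi)}\leq e^{-\mathcal{I}}\exp\big(-H_L\big(\tfrac{\phi+\psi}2\big)\big)\qquad\text{for all }\phi,\psi .
\end{equation*}
Since $H_L$ is even, $f$ and $g$ have the same Lebesgue integral. Lemma \ref{lem:PL} therefore gives $\int f\leq e^{-\mathcal{I}}\int e^{-H_L}$. After division by the Gaussian normalizing constant, this reads
\begin{equation}\label{eq:truncated}
\int\ind_{\{\ell(\Pi_N\phi)>\lambda\}}\,e^{-V_L(\Pi_N\phi)}\dd\cg_L(\phi)\leq e^{-\mathcal{I}}\int e^{-V_L(\Pi_N\phi)}\dd\cg_L(\phi).
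\end{equation}
Under $\cg_L$, the variable $(\phi-\Pi_N\phi)(x)$ is a centered Gaussian whose variance does not depend on $x$ and tends to zero as $N\to\infty$. Along a subsequence, we thus have $\ell(\Pi_N\phi)\to\ell(\phi)$ and $\|\phi-\Pi_N\phi\|_{L^{p+1}(\T_L)}\to0$ almost surely. We conclude by applying Fatou's lemma on the left of \eqref{eq:truncated} and dominated convergence on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measures}]
Let $h\in C^\infty(\T_L)$. A periodic function is at most its mean plus the integral of the modulus of its derivative. We apply this to $|h|^\sigma$. Since $2\pi L\geq1$, $2\leq\sigma\leq p+1$, and $2(\sigma-1)=p+1$, we obtain
\begin{align*}
|h(x)|^\sigma&\leq\int_{\T_L}\big(|h|^\sigma+\sigma|h|^{\sigma-1}|\partial_xh|\big)\\
&\leq\int_{\T_L}\Big(|h|^2+|h|^{p+1}+\frac\sigma2\big(|h|^{p+1}+|\partial_xh|^2\big)\Big)\leq(p+1)^2H_L(h).
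\end{align*}
The Cauchy--Schwarz inequality on a shortest arc from $x$ to $y$ gives
\begin{equation*}
|h(x)-h(y)|^2\leq2|x-y|\,H_L(h).
\end{equation*}
If $|z|>\lambda$, then $\Re(az)>\lambda/\sqrt2$ for some $a\in\{\pm1,\pm i\}$. The bounds \eqref{eq:one-point} and \eqref{eq:two-point} now follow from Proposition \ref{prop:half-space} at level $\lambda/\sqrt2$, applied to $\Re(a\phi(x))$ and to $\Re(a\phi(x)-a\phi(y))$.
\end{proof}

\begin{remark}[Growth of samples]
Although we do not need it, the growth estimate \cite[Theorem~1.3]{BS25} also follows quickly. Let $a\geq1$, and choose $n\geq0$ with $2^n\leq a^{\sigma-2}<2^{n+1}$. Suppose that $|\phi|\leq a$ on $[0,1]\cap2^{-n}\Z$ and that, for every $j\geq1$, the increments of $\phi$ between neighbors in $[0,1]\cap2^{-n-j}\Z$ are at most $2^{-j/4}a$ in modulus. Then $\|\phi\|_{C^0([0,1])}<7a$. By Theorem \ref{thm:measures}, these conditions fail with probability
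\begin{equation*}
\lesssim a^{\sigma-2}\Big(e^{-c_pa^\sigma}+\sum_{j\geq1}2^j\exp\big(-\tfrac182^{j/2}a^\sigma\big)\Big)\lesssim_pe^{-ca^\sigma}
\end{equation*}
for some $c=c(p)\in(0,1)$. For $R\geq10$ and $\lambda\geq1$, take $a^\sigma=c^{-1}(\log R+\lambda)$ and sum over $O(R)$ unit intervals. This gives
\begin{equation*}
\sup_{L\geq1}\mu_L\Big(\|\phi\|_{C^0([-R,R])}\geq7c^{-\frac1\sigma}(\log R+\lambda)^{\frac2{p+3}}\Big)\lesssim_pe^{-\lambda}.
\end{equation*}
\end{remark}

\section{Uniform estimates for the periodic solutions}

In this section, we transfer Theorem \ref{thm:measures} to the periodic solutions and their mollifications. From now on $3\leq p\leq5$, and all constants are uniform in this range. Throughout the section, $u$ stands for one of the solutions $u_L$ from Lemma \ref{lem:periodic}.

Fix a smooth $\rho\geq0$ with support in $[-1,1]$ and $\int\rho=1$. For $0<\eps\leq1$, we write $\rho_\eps:=\eps^{-1}\rho(\cdot/\eps)$ and $f^\eps:=\rho_\eps*f$, where the convolution is in $x$. The function $u^\eps$ is continuous in $(t,x)$. We define the point values of $u$ by $u(t,x):=\lim_{n\to\infty}u^{1/n}(t,x)$, and as zero where the limit does not exist. This is jointly measurable in $(\omega,t,x)$. For each fixed $t$, it is almost surely the continuous representative of $u(t)$.

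\begin{proposition}[Moment bounds]\label{prop:moments}
There is an absolute constant $c_0>0$ such that, for all $t,x,y\in\R$, $0<\eps\leq1$, and $q\geq1$,
\begin{align}
\E\exp\big(c_0|u(t,x)|^{p-1}\big)+\E\exp\big(c_0|u^\eps(t,x)|^{p-1}\big)&\lesssim1,\label{eq:exp}\\
\|u(t,x)-u^\eps(t,y)\|_q&\lesssim_q|x-y|^{\frac12}+\eps^{\frac12},\label{eq:close}\\
\|\partial_x^ku^\eps(t,x)\|_q&\lesssim_q\eps^{\frac12-k}\qquad(k=1,2).\label{eq:derivatives}
\end{align}
In particular, $\|u(t,x)\|_q+\|u^\eps(t,x)\|_q\lesssim_q1$.
\end{proposition}

\begin{proof}
Recall that $u(t)$ has law $\mu_L$. As $p\leq5$, we have $p-1\leq\sigma$ and hence $|z|^{p-1}\leq1+|z|^\sigma$. Thus \eqref{eq:one-point} bounds the first term in \eqref{eq:exp}, with $c_0:=\frac12\min_{3\leq p\leq5}c_p$. The bound for the second term then follows from Jensen's inequality.

Next, \eqref{eq:two-point} gives $\|u(t,x)-u(t,y)\|_q\lesssim_q|x-y|^{1/2}$. We obtain \eqref{eq:close} and \eqref{eq:derivatives} by applying Minkowski's inequality to the identities
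\begin{align*}
u(t,x)-u^\eps(t,y)&=\int\rho_\eps(h)\big(u(t,x)-u(t,y-h)\big)\dd h,\\
\partial_x^ku^\eps(t,x)&=\int\rho_\eps^{(k)}(h)\big(u(t,x-h)-u(t,x)\big)\dd h.\qedhere
\end{align*}
\end{proof}

The next lemma says that $u^\eps$ solves \eqref{eq:NLS} up to an error that is quadratic in the increments of $u$.

\begin{lemma}[Approximate solution]\label{lem:approximate}
Almost surely, $u^\eps(\cdot,x)$ is locally absolutely continuous for every $x$, and
\begin{equation}\label{eq:approximate}
(i\partial_t+\Delta)u^\eps=F(u^\eps)+\Err_u,\qquad\text{where}\quad\Err_u:=F(u)^\eps-F(u^\eps).
\end{equation}
Moreover, $\|\Err_u(t,x)\|_q\lesssim_q\eps$ for all $t,x\in\R$ and $q\geq1$.
\end{lemma}

\begin{proof}
The first assertion follows by testing \eqref{eq:NLS} in space against $\rho_\eps(x-\cdot)$. For the second, fix $(t,x)$ and put $a:=u^\eps(t,x)$ and $b_h:=u(t,x-h)$. We have $\int\rho_\eps(h)(b_h-a)\dd h=0$, and the differential $DF(a)$ is real-linear. Therefore
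\begin{equation*}
\Err_u(t,x)=\int\rho_\eps(h)\big(F(b_h)-F(a)-DF(a)(b_h-a)\big)\dd h .
\end{equation*}
As a map on $\R^2$, the function $F$ is $C^2$ with $|D^2F(z)|\lesssim|z|^{p-2}$. By Taylor's theorem, H\"older's inequality, and Proposition \ref{prop:moments},
\begin{equation*}
\|\Err_u(t,x)\|_q\lesssim\sup_{|h|\leq\eps}\big\|(|a|+|b_h|)^{p-2}\big\|_{2q}\,\|b_h-a\|_{4q}^2\lesssim_q\eps.\qedhere
\end{equation*}
\end{proof}

\begin{corollary}[Space-time increments]\label{cor:increments}
For all $\zeta,\zeta'\in\R^2$ and $q\geq1$,
\begin{equation}\label{eq:increments}
\|u(\zeta)-u(\zeta')\|_q\lesssim_qd(\zeta,\zeta')^{\frac12}.
\end{equation}
Almost surely, $u$ belongs to $C^0_tC^\alpha_x$ on every compact rectangle and for every $0\leq\alpha<\frac12$.
\end{corollary}

\begin{proof}
Let $\zeta=(t,x)$, $\zeta'=(s,y)$, and $\eps:=d(\zeta,\zeta')$. Since the moments of $u$ are bounded, we may assume that $0<\eps\leq1$. Integrating \eqref{eq:approximate} in time and using Proposition \ref{prop:moments} and Lemma \ref{lem:approximate}, we get
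\begin{equation*}
\|u^\eps(t,y)-u^\eps(s,y)\|_q\lesssim_q|t-s|\,\eps^{-\frac32}\leq\eps^{\frac12}.
\end{equation*}
Together with \eqref{eq:close} at the times $t$ and $s$, this proves \eqref{eq:increments}.

Lemma \ref{lem:kolmogorov}, with $\beta=\frac12$ and $q$ arbitrarily large, now provides a modification $\widetilde u$ with the stated regularity. By Fubini's theorem, almost surely $\widetilde u=u$ almost everywhere. On this event, the continuous functions $\widetilde u^{1/n}$ and $u^{1/n}$ coincide for every $n$. Letting $n\to\infty$ shows that $\widetilde u=u$ everywhere.
\end{proof}

\section{Difference estimates for the periodic solutions}

We now compare two solutions $u=u_L$ and $v=u_{L'}$ from Lemma \ref{lem:periodic} that are defined on the same probability space. The periods and the joint law of the data are arbitrary. We write $w:=u-v$ and recall the norm $\|\cdot\|_\X$ from \eqref{eq:X}.

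\begin{proposition}[Difference estimate]\label{prop:difference}
There are absolute constants $\tau>0$ and $A\geq1$ such that
\begin{equation*}
\|w(t)\|_\X\leq A\,\|w(t_0)\|_\X^{1/40}\qquad\text{for all }t,t_0\in\R\text{ with }|t-t_0|\leq\tau .
\end{equation*}
\end{proposition}

\begin{proof}
Let $\tau:=c_0/160$. Since $\|w(t)\|_\X\lesssim1$ by Proposition \ref{prop:moments}, we may assume that $\|w(t_0)\|_\X\leq1$. It then suffices to show, for every $0<\eps\leq1$, that
\begin{equation}\label{eq:goal}
\|w(t_0)\|_\X\leq\eps^{\frac52}\qquad\Longrightarrow\qquad\|w(t)\|_\X\lesssim\eps^{\frac1{16}} .
\end{equation}
Fix a smooth $\chi\colon\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. We define
\begin{equation*}
R:=\eps^{-\frac32},\qquad K:=\frac4{c_0}\log\frac1\eps,\qquad\chi_R:=\chi(\cdot/R),\qquad z:=\chi_Rw^\eps,
\end{equation*}
and we set $M(s):=\|z(s)\|_{L^2(\Omega\times\R)}$. The function $M$ is measurable and bounded.

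\medskip
\emph{Step 1: The equation for $z$.} By \eqref{eq:approximate}, we have $(i\partial_t+\Delta)z=G$, where
\begin{equation*}
G:=\chi_R\big(F(u^\eps)-F(v^\eps)\big)+\chi_R(\Err_u-\Err_v)+2\chi_R'\,\partial_xw^\eps+\chi_R''\,w^\eps .
\end{equation*}
We estimate $G$ in $L^2(\Omega)$ at a fixed point $(s,x)$. By Lemma \ref{lem:approximate} and Proposition \ref{prop:moments}, the last three terms have norm $\lesssim\eps+R^{-1}\eps^{-1/2}+R^{-2}\lesssim\eps$.

For the first term, let $Q:=\max(|u^\eps|,|v^\eps|)^{p-1}$. The mean value inequality gives
\begin{equation*}
\chi_R|F(u^\eps)-F(v^\eps)|\leq pQ|z|\leq5K|z|+5(Q-K)_+|w^\eps| .
\end{equation*}
Since $(Q-K)_+^4\lesssim e^{c_0(Q-K)}$, and since $\E e^{c_0Q}\lesssim1$ by \eqref{eq:exp}, we have
\begin{equation*}
\|(Q-K)_+w^\eps\|_2\leq\|(Q-K)_+\|_4\,\|w^\eps\|_4\lesssim e^{-c_0K/4}=\eps .
\end{equation*}
Altogether, $\|G(s,x)\|_2\leq5K\|z(s,x)\|_2+O(\eps)$. As $G$ vanishes for $|x|>2R$ and $R^{1/2}\eps=\eps^{1/4}$, it follows that
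\begin{equation}\label{eq:source}
\|G(s)\|_{L^2(\Omega\times\R)}\leq5KM(s)+O(\eps^{\frac14}).
\end{equation}

\medskip
\emph{Step 2: Gronwall's inequality.} Almost surely, $z\in C(\R;L^2(\R))$ and, by \eqref{eq:source}, $G\in L^1_{\mathrm{loc}}(\R;L^2(\R))$. Duhamel's formula, the unitarity of $e^{it\Delta}$ on $L^2(\R)$, and Minkowski's inequality yield
\begin{equation*}
M(t)\leq M(t_0)+5K\Big|\int_{t_0}^tM(s)\dd s\Big|+O(\eps^{\frac14})\qquad\text{for }|t-t_0|\leq\tau .
\end{equation*}
For $|x|\leq2R$, the hypothesis in \eqref{eq:goal} gives $\|w^\eps(t_0,x)\|_2\lesssim R\eps^{5/2}$. Hence $M(t_0)\lesssim R^{3/2}\eps^{5/2}=\eps^{1/4}$. By Gronwall's inequality and the choices of $K$ and $\tau$,
\begin{equation}\label{eq:M}
M(t)\lesssim e^{5K\tau}\eps^{\frac14}=\eps^{\frac18}.
\end{equation}

\medskip
\emph{Step 3: Removing the mollifier and the cut-off.} If $|x|>R$, then $\langle x\rangle^{-1}\|w(t,x)\|_2\lesssim R^{-1}\leq\eps^{1/16}$. If $|x|\leq R$, we choose an interval $J\subseteq[-R,R]$ of length $\delta:=\eps^{1/8}$ that contains $x$. For $y\in J$ we have $z(t,y)=w^\eps(t,y)$, so \eqref{eq:close} gives $\|w(t,x)\|_2\leq\|z(t,y)\|_2+O(\delta^{1/2})$. Averaging over $y\in J$ and using the Cauchy--Schwarz inequality and \eqref{eq:M}, we arrive at
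\begin{equation*}
\|w(t,x)\|_2\lesssim\delta^{-\frac12}M(t)+\delta^{\frac12}\lesssim\eps^{\frac1{16}} .
\end{equation*}
This proves \eqref{eq:goal}.
\end{proof}

The same norm appears on both sides of Proposition \ref{prop:difference}, so the estimate can be iterated as it stands. Only after the iteration do we take suprema of $w$ inside the expectation.

\begin{lemma}[Iterated difference estimate]\label{lem:iterated}
For $0\leq\alpha<\frac12$ and $T\geq1$, there is $\theta=\theta(\alpha,T)>0$ such that
\begin{equation*}
\E\|w\|_{C^0_tC^\alpha_x([-T,T]\times[-r,r])}\lesssim_{\alpha,T}r^2\,\|w(0)\|_\X^\theta\qquad\text{for all }r\geq1 .
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $T$ and $r$ are integers. Let $n:=\lceil T/\tau\rceil$ and $D:=\|w(0)\|_\X^{40^{-n}}$. For $|t|\leq T$, we apply Proposition \ref{prop:difference} on $n$ consecutive intervals of length $|t|/n$ and obtain $\|w(t)\|_\X\leq A^2D$. Hence $\|w(\zeta)\|_2\lesssim rD$ for all $\zeta\in[-T,T]\times[-r,r]$.

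Choose $q\geq2$ so large that $\alpha<\frac12-\frac7{2q}$. Every random variable $Y$ satisfies $\E|Y|^q\leq\|Y\|_2\|Y\|_{2q-2}^{q-1}$. Together with Proposition \ref{prop:moments} and \eqref{eq:increments}, this gives
\begin{equation*}
\E|w(\zeta)|^q\lesssim_qrD\qquad\text{and}\qquad\E|w(\zeta)-w(\zeta')|^q\lesssim_qrD\,d(\zeta,\zeta')^{\frac{q-1}2}
\end{equation*}
for $\zeta,\zeta'\in[-T,T]\times[-r,r]$. This rectangle is a union of $4Tr$ unit squares. On each of them, Lemma~\ref{lem:kolmogorov} applies to the continuous field $w$ with $\beta=\frac12-\frac1{2q}$ and $B\lesssim_q(rD)^{1/q}\leq rD^{1/q}$. The $C^0_tC^\alpha_x$-norm on the rectangle is at most the sum of the norms on the squares. The claim follows with $\theta:=40^{-n}/q$.
\end{proof}

\section{Proof of the main theorem}\label{section:proof}

It remains to insert the assumption \eqref{eq:coupling} into Lemma \ref{lem:iterated} and to sum over the periods.

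\begin{proof}[Proof of Theorem \ref{thm:dynamics}]
Implicit constants may now depend on $\alpha,C,\eta$, and $T$.

\medskip
\emph{Step 1: The initial data.} By \eqref{eq:coupling}, we have $|\phi_L-\phi_{2L}|\leq2L^{-\eta}$ on $[-L^\eta,L^\eta]$ outside an event of probability at most $2CL^{-\eta}$. For $|x|\leq L^\eta$, H\"older's inequality and Proposition \ref{prop:moments} therefore give
\begin{equation*}
\|\phi_L(x)-\phi_{2L}(x)\|_2\leq2L^{-\eta}+(2CL^{-\eta})^{\frac14}\|\phi_L(x)-\phi_{2L}(x)\|_4\lesssim L^{-\frac\eta4}.
\end{equation*}
For $|x|>L^\eta$, the left-hand side is $O(1)$ and $\langle x\rangle^{-1}\leq L^{-\eta}$. Thus $\|\phi_L-\phi_{2L}\|_\X\lesssim L^{-\eta/4}$.

\medskip
\emph{Step 2: Convergence and rate.} Let $\theta$ be as in Lemma \ref{lem:iterated} and set $\eta':=\eta\theta/16$. For all $r\geq1$ and $L\in\dyadic$, that lemma and Step 1 yield
\begin{equation}\label{eq:dyadic}
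\E\|u_L-u_{2L}\|_{C^0_tC^\alpha_x([-T,T]\times[-r,r])}\lesssim r^2L^{-4\eta'} .
\end{equation}
The right-hand side is summable over $L\in\dyadic$, so $(u_L)$ is almost surely a Cauchy sequence in this space. Letting $T$ and $r$ range over the positive integers and $\alpha$ over the rationals in $[0,\frac12)$, we obtain a continuous limit $u$ that satisfies \ref{item:convergence}. Summing \eqref{eq:dyadic} over $L,2L,4L,\dots$ gives
\begin{equation*}
\E\|u-u_L\|_{C^0_tC^\alpha_x([-T,T]\times[-r,r])}\lesssim r^2L^{-4\eta'} .
\end{equation*}
We take $r=L^{\eta'}$. By Markov's inequality, the probability in \eqref{eq:rate} is $\lesssim L^{\eta'}L^{2\eta'}L^{-4\eta'}=L^{-\eta'}$, which is \ref{item:rate}.

\medskip
\emph{Step 3: The equation and invariance.} Almost surely, $u_L\to u$ and $F(u_L)\to F(u)$ locally uniformly on $\R^2$. Hence $u$ solves \eqref{eq:NLS} in the sense of distributions. By \eqref{eq:coupling} and the Borel--Cantelli lemma, almost surely $\phi_L\to\phi$ locally uniformly, so that $u(0)=\phi$. Finally, let $t\in\R$, and let $\Psi\colon C(\R)\to\R$ be bounded and continuous for the topology of locally uniform convergence. Since $u_L(t)$ and $\phi_L$ have the same law,
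\begin{equation*}
\E\,\Psi(u(t))=\lim_{L\to\infty}\E\,\Psi(u_L(t))=\lim_{L\to\infty}\E\,\Psi(\phi_L)=\E\,\Psi(\phi).
\end{equation*}
Thus $u(t)$ has law $\mu$, which completes the proof of \ref{item:invariance}.
\end{proof}

\end{document}
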